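\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\SetAlgorithmName{Mechanism}{Mechanism}{List of Mechanisms}

\title{A Simple Truthful-in-Expectation MMS Mechanism for Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider mechanisms for indivisible chores that are truthful in expectation (TIE) and approximate the maximin share (MMS) in every outcome.
Lin, Tao, Wu, and Zhang (2026) proved that, for any number $n\ge2$ of agents with additive costs, some TIE mechanism is ex-ante envy-free and ex-post $1.97$-MMS.
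Their proof treats small and large $n$ separately, classifies the agents as easy or hard, and chooses among several constructions according to the number of hard agents.
In this paper, we give a short proof of their theorem with one construction that applies to every $n\ge2$ and every cost profile.
The mechanism runs in polynomial time, needs only the agents' rankings of the chores, and has the slightly better ratio $35/18<1.945$.
\end{abstract}

\section{Introduction}

In the fair division of chores, a set $M$ of $m$ indivisible tasks must be shared among $n$ agents, each of whom has her own additive cost function.
A standard benchmark is the maximin share (MMS) of Budish~\cite{Bud11}: the least cost to which an agent can hold the worst bundle when she herself splits the chores into $n$ bundles.
It is not always possible to meet this benchmark for all agents at once~\cite{ARSW17}, so one aims to exceed it by only a small factor.

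Costs are usually private, and so a mechanism should also give the agents no reason to lie.
Deterministic truthful mechanisms cannot keep the factor bounded away from $2$, even for two agents~\cite{LTW+25}.
This leads to randomized mechanisms that are truthful in expectation (TIE).
Aziz, Li, and Wu~\cite{ALW24} gave one whose expected ratio is $O(\sqrt{\log n})$.
Recently, Lin, Tao, Wu, and Zhang~\cite[Result~1]{LTWZ26} showed that for every $n\ge2$ there is a TIE mechanism that is ex-ante envy-free (EF) and $1.97$-MMS in every outcome.

As they show, the ratio $2-1/n$ has a short proof.
Getting a constant below $2$ takes much more work.
Their mechanism for $n\ge19$ uses the reported costs to label each agent easy or hard.
It has one rule for pairs of hard agents, a second for a triple, and a third for a lone hard agent.
The last rule has coefficients that depend on the costs, and a chain of numerical estimates is needed to show that it is feasible and does little harm to the easy agents.
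Other mechanisms cover $n<19$.

\begin{center}\begin{minipage}{0.98\linewidth}
\noindent\textbf{Main Question.}
\textit{Is there a single TIE rule, with no classification of the cost functions, whose ex-post MMS ratio is bounded away from $2$ for all $n$?}
\end{minipage}\end{center}

\subsection{Our Results}

We give such a rule.

\begin{tcolorbox}[colback=gray!15,colframe=gray!15]
\textbf{Result} (Theorem~\ref{thm:main}).
\emph{For additive chores and any number $n\ge2$ of agents, Mechanism~\ref{alg:main} is TIE, ex-ante EF, and ex-post $35/18$-MMS.
It runs in polynomial time and uses only the agents' rankings.}
\end{tcolorbox}

Since $35/18<1.97$, this implies the main theorem of~\cite{LTWZ26}, their Result~1, in full.
The only external tool in the proof is the Birkhoff--von Neumann theorem.
We do not revisit their lower bounds or their sharper ratios for small $n$.

\subsection{A Technical Overview}

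\paragraph{One Free Slot for Every Agent.}
For large $n$, Lin et al.\ obtain truthfulness by giving every chore to every agent with probability exactly $1/n$.
Their Result~1 does not ask for this, and our proof is shorter because we drop it.
Instead, each agent nominates her $n$ most costly chores and takes a fraction close to $1/n$ of each of her other chores, which we call her \emph{tail}.
The fractions left over have total mass exactly $n$, and each agent takes one unit of them as her \emph{free slot}.
Rounding turns a free slot into a single chore, and no single chore costs more than the MMS.
So we may rearrange the free slots in favor of some agents without examining the costs of the others.

\paragraph{Protecting Half of the Agents.}
Following~\cite{LTWZ26}, we use two complementary roles.
A random half of the agents are \emph{protected}: their free slots avoid their $\lfloor n/5\rfloor$ worst chores.
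In return they take a little more of their tails, and the other agents take a little less.
Both roles then stay below ratio $2$, whatever the cost function.
To arrange the protection, we give each pair of agents one unit of chores that avoids the worst chores of both.
When exactly one of the two is protected, a fixed multiple of this unit moves to her from the other.
The two directions are equally likely, so these moves cancel in expectation and do not affect incentives.

\subsection{Related Work}

\paragraph{Sources of the Techniques.}
The closest work is~\cite{LTWZ26}.
From it we take the two roles, the form of the rounding bound, and the use of nominations, which it employs for small $n$ with fewer than $n/2$ nominated chores.
Our contribution is to combine $n$ nominations with a free slot for every agent and the symmetric moves described above.
Rounding through sorted slots is due to Shmoys and Tardos~\cite{ST93}.
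Our marginal probabilities have the same form as those of the nomination rules in~\cite{LTWZ26,MTW26}, and we deduce TIE and EF from them in the same way.
As noted in~\cite{LTWZ26}, such rules fall within the framework of Freeman, Witkowski, Vaughan, and Pennock~\cite{FWVP24}.

\paragraph{Truthful Mechanisms for Goods.}
The plan of fixing truthful marginals and then decomposing them also underlies the results for goods.
There the ex-post guarantee has risen from $1/n$ of the MMS~\cite{BT25} to $\Omega(1/\log n)$~\cite{BFM26} and then to $1/6$~\cite{MTW26}.
Babaioff and Frosh~\cite{BF26} showed that it cannot exceed $9/10$ for $n\ge3$.

\paragraph{Approximate MMS Allocations for Chores.}
Without incentive constraints, the ratio $13/11$ is attainable~\cite{HS23}.
Ex-ante proportionality can be combined with ex-post ratio $8/5$~\cite{FH23}, and even $4/3$~\cite{LWZ26}.
These results do not provide TIE.

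\section{Preliminaries}

Let $N=\{1,\ldots,n\}$, with $n\ge2$, be the set of agents.
Agent $i$ has an additive cost function $c_i:2^M\to\mathbb{R}_{\ge0}$.
An allocation $\bX=(X_1,\ldots,X_n)$ is a partition of $M$ into $n$ possibly empty bundles.
A mechanism maps reported cost functions to a random allocation, without payments.
We assume $m>n$.
Otherwise we add dummy chores whose cost is fixed at zero and discard them at the end, which changes no cost and no share.

Each agent ranks the chores from most to least costly, with ties broken by index.
We write $c_{i,(r)}$ for the cost of the $r$-th chore in the ranking of agent $i$.

\begin{definition}[MMS]
The maximin share of agent $i$ is $\mu_i=\min_{\bX}\max_{j\in N}c_i(X_j)$, where $\bX$ ranges over all allocations.
\end{definition}

\begin{definition}[Incentives and fairness]
A mechanism is \emph{TIE} if, whatever the others report, reporting $c_i$ minimizes $\E[c_i(X_i)]$ for each agent $i$ and each true cost function $c_i$.
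It is \emph{ex-ante EF} if $\E[c_i(X_i)]\le\E[c_i(X_j)]$ for all $i,j$ at every reported profile $(c_1,\ldots,c_n)$.
It is \emph{ex-post $\alpha$-MMS} if, at every reported profile, $c_i(X_i)\le\alpha\mu_i$ for all $i$ in every outcome of positive probability.
\end{definition}

\begin{lemma}[Basic MMS bounds]\label{lem:basic}
Every agent $i$ satisfies $c_i(M)\le n\mu_i$, $c_{i,(1)}\le\mu_i$, and $c_{i,(n+1)}\le\mu_i/2$.
\end{lemma}
\begin{proof}
Split $M$ into $n$ bundles of cost at most $\mu_i$ each.
The first two bounds are immediate.
For the third, some bundle contains two of the $n+1$ most costly chores.
\end{proof}

For $A\subseteq M$, let $\one_A\in\mathbb{R}^M$ be its indicator vector.
Vectors are compared coordinatewise.
The \emph{mass} of a vector is the sum of its entries, and a \emph{distribution} is a nonnegative vector of mass $1$.
A \emph{fractional allocation} is a tuple $x=(x_1,\ldots,x_n)$ of nonnegative vectors with $\sum_i x_i=\one_M$.

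\section{\texorpdfstring{$35/18$}{35/18}-MMS Mechanism}

In this section, we first state the rounding step.
We then build a fractional allocation for each choice of protected agents, bound the costs after rounding, and finally average over the choices to prove truthfulness.
Throughout, let
\[
q=\lfloor n/5\rfloor,\qquad k=\lfloor n/2\rfloor,\qquad h=\lceil n/2\rceil .
\]
Let $T_i$ consist of the first $n$ chores in the reported ranking of agent $i$, and let $H_i\subseteq T_i$ consist of the first $q$.
Thus $T_i$ is her nominated set and $M\setminus T_i$ is her tail.
The set $H_i$ may be empty.

\subsection{Sorted-Slot Rounding with a Free Slot}

We use the following form of the standard slot rounding~\cite{ST93,LTWZ26}.
Its short proof is in Appendix~\ref{app:rounding}.

\begin{lemma}[Rounding]\label{lem:rounding}
Let $x$ be a fractional allocation with $x_i=u_i+\lambda_i\one_{M\setminus T_i}$ for every $i$, where $u_i$ is a distribution and $\lambda_i>0$.
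There is a random allocation $\bX$ such that $\Pr[e\in X_i]=x_i(e)$ for all $i$ and $e$, and in every outcome
\[
c_i(X_i)\le\max_{e:\,u_i(e)>0}c_i(e)+c_{i,(n+1)}+\lambda_i\,c_i(M\setminus T_i)\qquad\text{for all }i\in N.
\]
For rational $u_i$ and $\lambda_i$, its law can be computed from these data and the rankings in polynomial time.
\end{lemma}

We call $u_i$ the \emph{free slot} of agent $i$ and $\lambda_i$ her \emph{tail rate}.

\subsection{The Fractional Allocation}

Fix a set $S\subseteq N$ of $k$ protected agents.
The other $h$ agents are unprotected.

\paragraph{Tail Rates.}
Let $\lambda_i=a$ for $i\in S$ and $\lambda_i=b$ for $i\notin S$, where
\begin{equation}\label{eq:rates}
a=\frac{10}{9n},\qquad b=\frac1n\Bigl(1-\frac{k}{9h}\Bigr).
\end{equation}
Then $\sum_i\lambda_i=ka+hb=1$ and $\frac{8}{9n}\le b\le a$.

\paragraph{Free Slots.}
For distinct agents $i$ and $j$, let $w_{ij}=w_{ji}$ be the average of the uniform distribution on $T_i\setminus(H_i\cup H_j)$ and the uniform distribution on $T_j\setminus(H_i\cup H_j)$.
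Both sets have at least $n-2q\ge3n/5$ elements.
Hence $w_{ij}$ is a distribution that vanishes on $H_i\cup H_j$, and
\begin{equation}\label{eq:w}
w_{ij}\le\frac{5}{6n}\bigl(\one_{T_i}+\one_{T_j}\bigr)\le a\one_{T_i}+b\one_{T_j}.
\end{equation}
Define
\begin{equation}\label{eq:slots}
u_i=\frac1h\sum_{j\notin S}w_{ij}\quad(i\in S),
\qquad
u_j=b\one_{T_j}+\frac1h\sum_{i\in S}\bigl(a\one_{T_i}-w_{ij}\bigr)\quad(j\notin S),
\end{equation}
and let $x^S_i=u_i+\lambda_i\one_{M\setminus T_i}$ for every $i\in N$.

\begin{example}
Suppose that $n=10$ and all agents have the ranking $e_1,e_2,\ldots,e_m$.
Five agents take each role, with the following fractions of each chore.
\begin{center}\upshape
\begin{tabular}{lccc}
\toprule
 & $e_1,e_2$ & $e_3,\ldots,e_{10}$ & $e_{11},\ldots,e_m$\\
\midrule
Protected agent & $0$ & $1/8$ & $1/9$\\
Unprotected agent & $1/5$ & $3/40$ & $4/45$\\
\bottomrule
\end{tabular}
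\end{center}
\end{example}

\begin{lemma}[Feasibility]\label{lem:feasible}
Every $u_i$ is a distribution, and $x^S$ is a fractional allocation.
\end{lemma}
\begin{proof}
For $i\in S$, the vector $u_i$ is an average of $h$ distributions.
For $j\notin S$, inequality~\eqref{eq:w} gives $u_j\ge(1-k/h)\,b\one_{T_j}\ge0$, and the mass of $u_j$ is
\[
bn+\frac kh(an-1)=\frac{n(ka+hb)-k}{h}=1.
\]
When the vectors in~\eqref{eq:slots} are added, the terms $w_{ij}$ cancel, leaving $\sum_i u_i=\sum_i\lambda_i\one_{T_i}$.
Therefore $\sum_i x^S_i=\sum_i\lambda_i\one_M=\one_M$.
\end{proof}

\begin{lemma}[Ex-post cost]\label{lem:cost}
Every allocation obtained by rounding $x^S$ with Lemma~\ref{lem:rounding} satisfies $c_i(X_i)\le\frac{35}{18}\mu_i$ for all $i\in N$.
\end{lemma}
\begin{proof}
Fix $i$, and let $r=q+1$ if $i\in S$ and $r=1$ otherwise, so that $r\le n$.
We first check that
\begin{equation}\label{eq:params}
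\lambda_i r\le1\qquad\text{and}\qquad\lambda_i(n-r)\le\frac89.
\end{equation}
The first bound holds because $\lambda_i r\le a(n/5+1)=\frac29+\frac{10}{9n}<1$.
For $i\in S$, the second follows from $n-r\le4n/5$.
For $i\notin S$, it follows from $nb\le\frac89+\frac1{9h}\le\frac89+b$, where we used $k\ge h-1$ and then $\frac1{9h}\le\frac2{9n}\le b$.

Write $y=c_{i,(r)}$ and $t=c_{i,(n+1)}$.
The free slot of a protected agent $i$ vanishes on $H_i$, so in either role every chore with $u_i(e)>0$ costs at most $y$.
Moreover, $c_i(T_i)\ge ry+(n-r)t$.
Lemmas~\ref{lem:rounding} and~\ref{lem:basic} now give
\begin{align*}
c_i(X_i)&\le y+t+\lambda_i\bigl(n\mu_i-ry-(n-r)t\bigr)\\
&=(1-\lambda_i r)\,y+\bigl(1-\lambda_i(n-r)\bigr)\,t+\lambda_i n\mu_i .
\end{align*}
By~\eqref{eq:params}, the coefficients of $y$ and $t$ are nonnegative.
Substituting $y\le\mu_i$ and $t\le\mu_i/2$ yields
\[
c_i(X_i)\le\frac{3+\lambda_i(n-r)}{2}\,\mu_i\le\frac{35}{18}\,\mu_i.\qedhere
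\]
\end{proof}

\subsection{Complete Mechanism and Truthfulness}

The mechanism chooses the protected agents at random.

\begin{algorithm}[H]
\caption{Free-Slot Mechanism}\label{alg:main}
\KwIn{The reported rankings of the chores}
Draw $S$ uniformly from the $k$-element subsets of $N$\;
Compute $x^S$ from~\eqref{eq:rates} and~\eqref{eq:slots}\;
Round $x^S$ to an allocation $\bX$ by Lemma~\ref{lem:rounding}\;
\KwOut{The allocation $\bX$}
\end{algorithm}

\begin{lemma}[Marginals]\label{lem:marginals}
Let $p_i(e)=\Pr[e\in X_i]$ under Mechanism~\ref{alg:main}, and let $\gamma=\frac{ka}{n(n-1)}>0$.
At every reported profile,
\[
p_i=\frac1n\one_M+\gamma\sum_{j\ne i}\bigl(\one_{T_j}-\one_{T_i}\bigr).
\]
\end{lemma}
\begin{proof}
Rounding preserves marginals, so $p_i=\E[x^S_i]$.
By~\eqref{eq:slots} and $w_{ji}=w_{ij}$,
\[
x^S_i=
\begin{cases}
a\one_M-a\one_{T_i}+\frac1h\sum_{j\notin S}w_{ij}&\text{if }i\in S,\\[4pt]
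b\one_M+\frac1h\sum_{j\in S}\bigl(a\one_{T_j}-w_{ij}\bigr)&\text{if }i\notin S.
\end{cases}
\]
For $j\ne i$, the events $\{i\in S,\ j\notin S\}$ and $\{j\in S,\ i\notin S\}$ both have probability $\frac{kh}{n(n-1)}$.
Since $w_{ij}$ does not depend on $S$, it cancels in the expectation, while $\one_{T_j}$ gets coefficient $\gamma$.
Finally, $\Pr[i\in S]=k/n$, so $\one_M$ gets coefficient $(ka+hb)/n=1/n$ and $\one_{T_i}$ gets coefficient $-ka/n=-(n-1)\gamma$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $n\ge2$, Mechanism~\ref{alg:main} is TIE, ex-ante EF, and ex-post $35/18$-MMS.
It uses only the agents' rankings and runs in polynomial time.
\end{theorem}
\begin{proof}
The mechanism is well defined by Lemma~\ref{lem:feasible}, and Lemma~\ref{lem:cost} gives the ex-post guarantee.

Let $c_i$ be the true cost function of agent $i$.
By Lemma~\ref{lem:marginals}, under any reports,
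\[
\E[c_i(X_i)]=\frac{c_i(M)}{n}+\gamma\sum_{j\ne i}c_i(T_j)-\gamma(n-1)\,c_i(T_i).
\]
Her report enters only through the $n$-element set $T_i$ in the last term.
A truthful report makes $c_i(T_i)$ as large as possible among all such sets, so the mechanism is TIE.

The same lemma gives $p_j-p_i=\gamma n(\one_{T_i}-\one_{T_j})$.
When agent $i$ reports $c_i$, we therefore have
\[
\E[c_i(X_j)]-\E[c_i(X_i)]=\gamma n\bigl(c_i(T_i)-c_i(T_j)\bigr)\ge0,
\]
which is ex-ante EF.

The entries of $x^S$ are rationals of polynomial length, given by explicit formulas in the sets $T_i$ and $H_i$.
The rounding needs only the rankings and takes polynomial time.
As in~\cite{LTWZ26}, the random choices are made by drawing uniform integers, here of polynomial length.
\end{proof}

\section{Conclusion and Open Problems}

One rule based on rankings achieves TIE, ex-ante EF, and ex-post $35/18$-MMS for every number of agents.
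We chose the constants to keep the calculations short.
Lin et al.~\cite{LTWZ26} announce, without proof, that a considerably more involved version of their analysis reaches $15/8$; we do not obtain that ratio.
They also prove a lower bound of $13/12$, so the optimal ratio for $n\ge3$ remains far from determined.
It would be interesting to know how much can be gained from more than two roles, and whether a proof as short as this one exists under the additional requirement that all marginals equal $1/n$.

\section*{Declaration for the Use of AI}
The mechanism, the proofs, and the text of this paper were produced by Claude, an AI system made by Anthropic.

\appendix

\section{Proof of the Rounding Lemma}\label{app:rounding}

The Birkhoff--von Neumann theorem~\cite{Bir46} states that a nonnegative square matrix whose rows and columns all sum to $1$ is a convex combination of permutation matrices.
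For a rational matrix, such a combination can be found in polynomial time by repeated bipartite matching.

\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
We split each $x_i$ into vectors $z_{i,0},z_{i,1},\ldots$, called slots.
Let $z_{i,0}=u_i$.
Lay out the chores of $M\setminus T_i$ in ranking order as consecutive intervals of length $\lambda_i$, starting at $0$.
For $1\le s\le\lceil\lambda_i(m-n)\rceil$, let $z_{i,s}(e)$ be the length of the part of $e$'s interval that lies in $[s-1,s]$, and let $z_{i,s}$ vanish on $T_i$.
Then $\sum_s z_{i,s}=x_i$, and every slot of agent $i$ has mass $1$ except that her last may have less.

Take the slots of all agents as the rows of a matrix, say with $\ell$ rows.
Its $m$ columns sum to $1$ and its rows sum to at most $1$.
So $\ell\ge m$, and the row deficits total $\ell-m$.
Append $\ell-m$ columns and spread each row's deficit evenly over them.
Now all rows and columns sum to $1$.
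Draw a permutation matrix from a Birkhoff--von Neumann decomposition, and give each chore to the owner of the slot matched to it.
Each slot receives at most one chore, and slot $z_{i,s}$ receives $e$ with probability $z_{i,s}(e)$.
Hence $\Pr[e\in X_i]=x_i(e)$, and a slot only receives chores in its support.

The chore in slot $z_{i,0}$ costs agent $i$ at most $\max_{e:u_i(e)>0}c_i(e)$, and a chore in slot $z_{i,1}$ costs at most $c_{i,(n+1)}$.
For $s\ge2$, a chore in slot $z_{i,s}$ costs no more than any chore in the support of $z_{i,s-1}$.
As $z_{i,s-1}$ has mass $1$, that cost is at most $\sum_e z_{i,s-1}(e)\,c_i(e)$.
Summed over $s\ge2$, these terms total at most $\lambda_i\,c_i(M\setminus T_i)$, which proves the bound.

The matrix has $\ell\le m+n$ rows and is determined by the $u_i$, the $\lambda_i$, and the rankings.
The decomposition therefore takes polynomial time.
\end{proof}

\end{document}
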